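# Classification of Tangle Solutions for Recombination between (2,n) Torus Knots and Links

Claude

*Autonomous unpublished manuscript*

## Abstract

Site-specific recombinases often act on, and produce, DNA shaped like the $(2,n)$ torus knots and links $T_n$. Buck and Verjovsky Marcotte solved the resulting tangle equations for an unknotted substrate and products with at most seven crossings. We solve them for every substrate $T_m$ and every product $T_n$.

The main step is to find all 3-manifolds with two Dehn fillings $L(m,1)$ and $L(n,1)$. Using contact structures supported by the two filling cores, we show that the figure-eight sister is the only hyperbolic one.

The tangle solutions fall into five classes. In particular, the four band surgeries between torus links left undecided by Wu and Yang do not exist.

## 1. Introduction

A site-specific recombinase cuts two short segments of DNA and rejoins the ends in a new way. On a circular molecule this can change the knot or link type. Experiments reveal the molecule before and after the reaction much more readily than its shape during it.

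The tangle model of Ernst and Sumners [ES] turns the recovery of that shape into a topological problem. The reaction replaces a tangle $P$ by a tangle $R$ and leaves an outside tangle $O$ alone. One seeks all $O$, $P$ and $R$ that give the observed links.

### 1.1 Integrases and torus links

Write $T_n=N((n))$ for $n\in\mathbb Z$. Thus $T_0$ is the unlink, $T_1=T_{-1}$ is the unknot and $T_2=T_{-2}$ is the Hopf link. Write $L_n$ for $n$-surgery on the unknot, the double branched cover of $T_n$.

Integrases turn unknotted DNA into these links. Buck and Verjovsky Marcotte [BV1, BV2] classified the solutions for the product lists $T_0,T_2,T_4,T_6$ and $T_1,T_3,T_5,T_7$. They found three classes of rational solutions, and one more in which a Montesinos tangle produces $T_5$. The surgery problem behind their theorem has since been solved for all $n$: the only nontrivial knots in $S^3$ with a surgery $L_n$ are the trefoils, with $n=\pm5$ [KMOS, Ta, Gr].

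Less is known for knotted or linked substrates. Certain coherent bands were classified in [DIMS, BIRS]. Other work asks only which pairs $T_m,T_n$ are related by a band. Lidman, Moore and Vazquez [LMV] answered this for the trefoil. Zeković [Z] found a band from $T_5$ to $T_{-5}$, and such chirally cosmetic bands were restricted in [MV, Liv]. The strongest result is due to Wu and Yang [WY], who decided all nonzero pairs except, up to symmetry,
$$(9,-5),\quad(9,-9),\quad(10,-10),\quad(14,-10).$$

We determine both the pairs and all the solutions. Changes of frame and local summands are defined in Section 2.

**Theorem 1.** *Let $P\ne R$ be rational tangles and let $O$ be any tangle such that*
$$N(O+P)=T_m,\qquad N(O+R)=T_n .$$
*Up to change of frame, mirror image and exchange of $P$ with $R$, the triple $(O;P,R)$ is one of the following. All of these are solutions.*

1. *$O=(0)$, $P=(m)$ and $R=\left(\frac n{1+jn}\right)$ for an integer $j$.*
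2. *$O$ is $(0)$ with a local summand $T_m$, where $m\neq\pm1$. Here $P=(\infty)$, $R=(\frac1j)$, and both links are $T_m$.*
3. *$O=(-\frac12,-\frac1c)$ with $c\ge2$, $P=(0)$ and $R=(1)$. The links are $T_{c+2}$ and $T_{c-2}$. For $c=2$ one may also take $R=(2)$, giving $T_4$ and $T_{-4}$.*
4. *$O=(-\frac13,-\frac13)$, $P=(0)$ and $R=(1)$. The links are $T_6$ and $T_{-3}$.*
5. *$O$ is the complement of Zeković's band, and $P,R$ are the tangles exchanged by that band. The links are $T_5$ and $T_{-5}$.*

For a whole system of equations, no rationality assumption is needed.

**Theorem 2.** *Let $P$, $R$ and $O^k=O_f^k+O_c$ be arbitrary tangles satisfying*
$$N(O^k+P)=T_m,\qquad N(O^k+R)=T_{n_k}$$
*for $k$ in some index set. Suppose that at least two different products occur.*

*(a) Any local summand is a copy of $T_m$. After these are removed, one of the following holds.*

- *$P$ and $R$ are rational, and each $(O^k;P,R)$ is listed in Theorem 1.*
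- *The $O^k$ are rational and take at most three values. Whenever $O^j\ne O^k$, both $(P;O^j,O^k)$ and $(R;O^j,O^k)$ are listed in Theorem 1.*

*(b) Suppose that the substrate is the unknot and at least four different products occur. Then $O_c$ is integral, and $P=(\frac pq)$ and $R=(\frac rs)$ with $ps-qr=1$. For each $k$, either*
$$O^k=\left(\frac{np-r}{s-nq}\right)\quad\text{with } T_n=T_{n_k},$$
*or $n_k=\pm5$ and $(O^k;R,P)$ is the Class 3 triple with $c=3$, up to frame and mirror image. The number four cannot be lowered.*

The two systems of [BV2] are special cases of (b). Both theorems rest on the following result, which assumes no symmetry of the manifold.

**Theorem 3.** *Let $M$ be a compact connected oriented 3-manifold with torus boundary. Suppose that $M(\alpha)=L_m$ and $M(\beta)=L_n$ for distinct slopes $\alpha,\beta$. Then, up to orientation and exchange of the slopes, $(M;\alpha,\beta)$ is the double branched cover of a triple listed in Theorem 1. If $M$ is hyperbolic, it is the figure-eight sister and $\{m,n\}=\{5,-5\}$.*

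**Corollary 4.** *Two of the links $T_m,T_n$ are related by a band surgery if and only if one is the unknot, or the indices can be chosen so that*
$$|m-n|\in\{0,1,4\},\qquad \{m,n\}=\pm\{6,-3\},\qquad\text{or}\qquad\{m,n\}=\{5,-5\}.$$
*The same list describes distance one surgeries between $L_m$ and $L_n$. In particular, none of the four pairs left open in [WY] occurs.*

Section 2 reviews tangles and their covers. Section 3 describes the model and our strategy. Section 4 proves Theorem 3, and Section 5 derives the other statements. Section 6 discusses consequences and open questions.

## 2. Tangles, Torus Links and their Double Branched Covers

A *tangle* is a ball containing two arcs with the four standard endpoints. We also allow closed components, since both sites may lie on one ring of a linked substrate. Rational tangles $(\frac pq)$, sums, and numerator and denominator closures $N$ and $D$ have their usual meanings [ES]. We abbreviate $(x)+(y)$ to $(x,y)$.

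The link $N(A+B)$ is formed by gluing $A$ and $B$ along a sphere with four marked points. A *change of frame* reparametrizes this sphere, preserving orientation, for all the tangles at once. It amounts to adding compensating twists on the two sides, and does not alter the links. For rational $A=(x)$ and $B=(y)$, it acts on $-x$ and $y$ by the same element of $PSL_2(\mathbb Z)$, and every element arises.

The *distance* between $\frac pq$ and $\frac rs$ is $|ps-qr|$. Fractions at distance one are *neighbours*. A band surgery is a replacement of a rational tangle by a neighbour.

**Lemma 2.1.** *$N((x)+(y))=T_n$ if and only if $-x$ and $y$ are represented by primitive vectors $u,v\in\mathbb Z^2$ with $v-u=nz$ and $\det(z,u)=1$ for some $z\in\mathbb Z^2$. In particular, the closure is some $T_n$ exactly when $-x$ and $y$ have a common neighbour.*

**Proof.** Change frame so that $x=0$. By Schubert's classification of four-plats, $N((y))=T_n$ exactly when $y=\frac n{1+jn}$ for some $j$. This is the stated condition, with $u=(0,1)$ and $z=(1,j)$. $\square$

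A *local summand* of $A$ is a link other than the unknot that is cut off by a sphere meeting the strands twice. Write $A_0$ for $A$ with its local summands removed. No $T_n$ is a nontrivial connected sum. So if $N(A+B)=T_n$ and $A\neq A_0$, then the summand is $T_n$ and $N(A_0+B)$ is the unknot.

### 2.1 Double branched covers

The double branched cover $\tilde A$ has torus boundary. Closing $A$ with rational tangles corresponds to Dehn filling $\tilde A$, and distances agree. The cover is a solid torus exactly when $A$ is rational. If $A$ is not rational and has no local summand, then $\tilde A$ is irreducible with incompressible boundary [Lic]. The covering involution acts as $-1$ on $H_1(\tilde A)$, because the quotient is a ball.

The next lemma is due to Ernst [E]. We recall the argument to show that closed components do not affect it.

**Lemma 2.2.** *If $\tilde A$ is Seifert fibered over a disc with two cone points, then after a change of frame $A=(x,y)$ with $x,y\in\mathbb Q\setminus\mathbb Z$.*

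**Proof.** The involution reverses the fiber class, so it may be taken to preserve the fibration [MS]. It then reflects the base disc. It cannot exchange the cone points, since it acts as $-1$ on the orbifold homology of the base. An invariant arc between the cone points therefore lifts to an invariant annulus. This annulus cuts $\tilde A$ into two invariant solid tori, whose quotients are rational tangles. $\square$

## 3. Biological Motivation and Model

In the integrase model of [BV2], the outside tangle has two parts. The protein holds $O_c$ fixed, while the free part $O_f^k$ records the supercoiling of an individual molecule. One reaction $P\to R$ thus yields several products. On an unknotted substrate, inverted sites give $T_n$ with $n$ odd, and direct sites give $T_n$ with $n$ even.

A product can be the substrate of a later reaction, and replication of circular DNA also creates torus links. This is why we allow any $T_m$ as substrate.

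### 3.1 Strategy

Standard Dehn surgery theorems handle non-hyperbolic covers $M=\tilde O$. For hyperbolic $M$ we proceed in three steps.

First, Donaldson's theorem and two numerical bounds restrict $m$, $n$ and the homology class of the core. Applying Donaldson's theorem to the trace of a lens space surgery follows Greene [Gr]. The bound from Casson–Gordon signatures is close to Livingston's argument [Liv].

Second, we compare the core with a model knot through the Casson–Walker invariant. This is the equality case of an inequality in [WY, Theorem 1.6]; comparison with simple knots goes back to Rasmussen [Ra]. It shows that $M$ fibers and gives the Euler characteristic of the fiber.

Third, we show that both cores support universally tight contact structures. This forces more prongs on the boundary of the fiber than it can carry, except in one case. Cornwell [Co] earlier related universal tightness to torus knots and to fractional Dehn twist coefficients, for duals of knots in $S^3$.

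The proof does not use the list of pairs in [WY].

## 4. Manifolds with two fillings $L_m$ and $L_n$

Throughout this section $(M;\alpha,\beta)$ is as in Theorem 3. We use one elementary fact about the root lattice $A_{n-1}$. Up to symmetry, its only embedding in $\mathbb Z^N$ is spanned by $e_i-e_{i+1}$ for $1\le i<n$, apart from the index two embedding $A_3\subset\mathbb Z^3$.

### 4.1 Non-hyperbolic manifolds belong to Classes 1–4

**Lemma 4.1.** *If $M$ is reducible or Seifert fibered, then $(M;\alpha,\beta)$ covers a triple in Classes 1–4.*

**Proof.** If $M$ is reducible, the core of $M(\alpha)$ lies in a ball. So $M=L_m\#E$, where $m\ne\pm1$ and $E$ is a knot exterior in $S^3$. Then $E(\beta)=S^3$, so $E$ is a solid torus [GL]. This is Class 2. If $M$ is a solid torus, Lemma 2.1 gives Class 1.

Let $M$ be any other Seifert fibered space. Its fibration extends over one of the two fillings. A Seifert fibration of a lens space or of $S^1\times S^2$ has one of two kinds of base [Or]:

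- a sphere with at most two cone points;
- a projective plane with one cone point of order $c\ge1$, in which case the space is $\pm L(4c,2c-1)$.

The latter space is some $L_n$ only for $c=1$. Then $M$ is the twisted $I$-bundle over the Klein bottle, which also fibers over a disc.

So $M$ fibers over a disc with two cone points, and covers a tangle $(x,y)$ with $x,y\notin\mathbb Z$. Only slopes at distance one from the fiber give cyclic fundamental group. They correspond to the closures $N((x)+(y+j))$ with $j\in\mathbb Z$.

The neighbours of a non-integer $t$ lie in $[\lfloor t\rfloor,\lfloor t\rfloor+1]$. By Lemma 2.1, a torus link closure therefore requires $\lfloor y+j\rfloor-\lfloor -x\rfloor\in\{-1,0,1\}$. This difference is nonzero for one of our two fillings. After mirroring and shifting integer parts, that filling has $j=0$, $-x\in(0,1)$ and $y\in(-1,0)$. The common neighbour must be $0$, so $(x,y)=(-\frac1{c'},-\frac1c)$. We may assume $2\le c'\le c$.

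The other filling has $j=1$ or $j=2$. If $j=2$, the common neighbour is $1$, forcing $c'=c=2$. Suppose $j=1$ and $c'\ge3$. The neighbours of $\frac1{c'}$ are at most $\frac1{c'-1}$, and those of $1-\frac1c$ are at least $1-\frac1{c-1}$. This forces $c'=c=3$. What remains is Classes 3 and 4, and Lemma 2.1 gives the stated links. $\square$

The Cyclic Surgery Theorem [CGLS] says that cyclic fillings of an irreducible, non-Seifert manifold with torus boundary have distance at most one. With Lemma 4.1 it gives:

$(*)$ *If an irreducible manifold has fillings $L_m$ and $L_n$ at distance at least two, then it is a solid torus, or the distance is two and $\{m,n\}=\{4,-4\}$.*

**Lemma 4.2.** *If $M$ is irreducible and not Seifert fibered, then $\alpha$ and $\beta$ have distance one, $mn\ne0$, and $M$ is hyperbolic.*

**Proof.** The distance is one by [CGLS].

We first show that neither slope is a cabling slope. Suppose $M=M_1\cup C$, where $C$ is a cable space of order $w\geq2$ with fiber slope $\beta$. Let $h$ be the fiber slope on $\partial M_1$. Then $M(\beta)$ is the connected sum of $M_1(h)$ and a lens space of order $w$, so $M_1(h)=S^3$. Also $M(\alpha)$ is a filling of $M_1$ at distance $w$ from $h$. By $(*)$, $M_1$ is a solid torus. Then $M$ is Seifert fibered, a contradiction.

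We use Scharlemann's theorem [Sc] in the following form. Suppose a knot has irreducible, boundary-irreducible exterior, and the ambient manifold has compressible boundary or contains a nonseparating sphere. Then any nontrivial surgery giving a reducible manifold is along a cabling slope.

Suppose $M(\alpha)=S^1\times S^2$, and let $w\ge0$ be the winding number of the core. If $w=0$, then $M(\beta)=S^1\times S^2$ too, contrary to Scharlemann's theorem. If $w>0$, then $M(\beta)=L_{\pm w^2}$ bounds a rational homology ball. Donaldson's theorem [Do] embeds $A_{w^2-1}$ in $\mathbb Z^{w^2-1}$, so $w\le2$. A knot in $S^1\times S^2$ with an L-space surgery has fibered exterior [NV, Theorem 1.1]. The fibration extends over $S^1\times S^2$, so its fiber is a sphere with $w$ holes. A disc or annulus bundle is Seifert fibered, a contradiction. Hence $mn\neq0$.

Finally, suppose an essential torus splits $M$ as $M_1\cup C$, with $\partial M\subset C$. The torus compresses in both $C(\alpha)$ and $C(\beta)$. Neither is reducible, by Scharlemann's theorem, so both are solid tori. By Gabai [Ga], the filling core is then a 0- or 1-bridge braid, of winding number $w\ge2$. The two meridians on $\partial M_1$ have distance $w^2\ge4$ [Go, Lemma 3.3]. This contradicts $(*)$. So $M$ is atoroidal, and is hyperbolic by Thurston's theorem. $\square$

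*For the rest of Section 4, $M$ is hyperbolic.*

### 4.2 The trace embeds in a diagonal lattice

Exchange $\alpha$ and $\beta$ if necessary, so that the 2-handle cobordism $W$ from $M(\alpha)$ to $M(\beta)$ is positive definite. Put
$$Y_\alpha=M(\alpha)=L_p,\qquad Y_\beta=-M(\beta)=L_q .$$
Then $\partial W=-Y_\alpha\sqcup-Y_\beta$. Each of the cores $K_\alpha\subset Y_\alpha$ and $K_\beta\subset Y_\beta$ has a positive integral surgery to a lens space.

Since $L_{-1}=L_1$ and $L_{-2}=L_2$, we may take $p,q\notin\{-1,-2\}$. Passing to $(-M;\beta,\alpha)$ exchanges $p$ and $q$, so we may also take $p\ge q$. From now on, $m=|p|$ and $n=|q|$.

Draw $Y_\alpha$ as surgery on an unknot $U$. Let $\ell$ be the linking number of $K_\alpha$ with $U$, and let $f$ be the framing given by $\beta$. Sliding and reversing $K_\alpha$ lets us change $\ell$ by sign and by multiples of $p$. We have $n=|pf-\ell^2|$. With $\kappa=\gcd(p,\ell)$,
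$$H_1(W)=\mathbb Z/\kappa,\qquad H_1(M)=\mathbb Z\oplus\mathbb Z/\kappa .$$
Let $\phi\colon H_1(M)\to\mathbb Z$ be onto, and orient the slopes so that
$$a:=\phi(\alpha)=m/\kappa,\qquad b:=\phi(\beta)=n/\kappa .$$

**Lemma 4.3.** *We have $p>0$.*

1. *If $q>0$, then $\mathbb Z^3$ contains orthogonal primitive vectors of squares $m$ and $n$.*
2. *If $q<0$, then $m=nx^2+y^2$ with $x,y\geq0$ coprime. If $x=1$, we may take $\ell=y$.*

**Proof.** For $j>0$, let $X_j$ be the disc bundle over $S^2$ of Euler number $j$. For $j\le-3$, let $X_j$ be the positive definite $A_{|j|-1}$ plumbing. In both cases $\partial X_j=L_j$.

The closed manifold $X_p\cup W\cup X_q$ is positive definite. By Donaldson's theorem its lattice is $\mathbb Z^N$, where $N=b_2(X_p)+b_2(X_q)+1$. The complements of $X_p$ and $X_q$ are simply connected, so each of their lattices embeds primitively.

If $p,q\le-3$, both root lattices are embedded in the standard way. Being orthogonal, they use disjoint sets of coordinates. This needs $m+n$ coordinates, but $N=m+n-1$. So $p>0$, and (1) follows.

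If $q<0$, then $N=n+1$. A generator $v$ of $H_2(X_p)$ is orthogonal to $A_{n-1}$, so $v=(x,\dots,x,y)$. The lattice of $X_p\cup W$ has matrix $\left(\begin{smallmatrix}m&\ell\\ \ell&f\end{smallmatrix}\right)$, with first basis vector $v$. It equals $A_{n-1}^\perp$, since both have determinant $n$. If $x=1$, then $v,e_{n+1}$ is a basis, so $\ell\equiv\pm y\pmod m$. $\square$

### 4.3 Fibered cores support tight contact structures

Let $K$ be a knot in a lens space $Y$, of order $a$ in homology, with a positive integral lens space surgery. Normalize the rational Alexander grading $A$ to be symmetric. We need three facts about knot Floer homology.

**(F1)** [BBCW, §6; RR, §3.1]. For each $\mathfrak s\in\mathrm{Spin}^c(Y)$, the knot Floer complex is a positive chain. That is, it has generators $x_0,\dots,x_{2r}$ whose gradings $A_0>\dots>A_{2r}$ differ by integers. For odd $i$ there is a horizontal arrow $x_i\to x_{i-1}$ and a vertical arrow $x_i\to x_{i+1}$. In particular, $x_0$ generates $\widehat{HF}(Y,\mathfrak s)$.

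**(F2)** [NW, Theorems 2.2, 2.3, 3.3]. A minimal rational Seifert surface $F$ satisfies $2A_{\max}=1-\chi(F)/a$. An irreducible exterior fibers exactly when the group in grading $A_{\max}$ has rank one. The Maslov gradings for the two basepoints satisfy $\mathrm{gr}_w-\mathrm{gr}_z=2A$.

**(F3)** [BEV; HP, Theorem 1.1]. A fibration of the exterior is a rational open book, and supports a contact structure $\xi$. The contact invariant of $\xi$ is the image in $\widehat{HF}(-Y)$ of the generator in the lowest filtration level.

**Lemma 4.4.** *If $\kappa=1$, then $M$ fibers. Whenever $M$ fibers, the contact structures $\xi_\alpha$ on $Y_\alpha$ and $\xi_\beta$ on $Y_\beta$ supported by the cores are tight.*

**Proof.** The first claim is in [BBCW]. When $\kappa=1$, the Alexander grading determines the relative $\mathrm{Spin}^c$ structure. So (F1) gives rank one in the top grading, and (F2) applies.

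If $M$ fibers, the top generator for either core is the element $x_0$ of a chain. It therefore survives in $\widehat{HF}(Y)$. Dually, the lowest generator survives in $\widehat{HF}(-Y)$. By (F3) the contact invariant is nonzero, which implies tightness. $\square$

Giroux and Honda [Gi, Ho] classified the tight structures on lens spaces. We need two cases.

- For $m\ge1$, the space $L_m$ has exactly one. It is universally tight, and is Stein filled by the negative definite $A_{m-1}$ plumbing, with $c_1=0$.
- For $n\geq3$, each tight structure on $L_{-n}$ is Stein filled by the disc bundle of Euler number $-n$. Here $c_1$ takes a value $\rho$ on the zero section, with $|\rho|\le n-2$. The structure is universally tight exactly when $|\rho|=n-2$.

The next proposition relates the two contact structures. Its proof is an almost complex version of Gay's handle attachment along a binding [Gay].

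**Proposition 4.5.** *Suppose $M$ fibers with connected fiber $F$, and put*
$$\Gamma=\frac{(\chi(F)+a+b)^2}{ab}.$$

1. *If $q>0$, then $\Gamma=11-m-n$ and $\Gamma\neq0$.*
2. *If $q<0$, then $\Gamma=9-m+\rho^2/n$, where $\rho$ is the number attached to $\xi_\beta$.*

**Proof.** We first build an almost complex structure on $W$. Because $\alpha$ and $\beta$ have distance one, $W$ is the union of $M\times[\frac12,2]$ and a 4-ball $B$, glued along $\partial M\times[\frac12,2]$. The rest of $\partial B$ consists of the two filling solid tori.

Take $B=\{|z_1|,|z_2|\le1\}\subset\mathbb C^2$. Put $\theta_i=\arg z_i$ and $\Phi=z_1^a/z_2^b$. Identify a collar of $\partial M\times[\frac12,2]$ with the part of $\{\frac12\le|\Phi|\le2\}$ just outside $B$. Do this so that:

- $\alpha$ and $\beta$ are the orbits of $\partial_{\theta_1}$ and $-\partial_{\theta_2}$;
- $\arg\Phi$ is the fibration of $M$;
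- $|\Phi|$ is the interval coordinate.

Then $\Phi$ extends to a fibration of $M\times[\frac12,2]$ over an annulus. Extend the complex structure near $B$ to an almost complex structure $J$ on $W$ for which $d\Phi$ is complex linear.

Cap a fiber $F$ with the Milnor fiber of $z_1^a-z_2^b$, which has Euler characteristic $a+b-ab$. After a small adjustment of $J$, this gives a closed $J$-holomorphic surface $\Sigma$. Two curves $z_1^a=tz_2^b$ meet at the origin with multiplicity $ab$, so $\Sigma^2=ab$. In particular, $J$ induces the positive definite orientation on $W$. Adjunction gives
$$\langle c_1(J),\Sigma\rangle=\chi(\Sigma)+\Sigma^2=\chi(F)+a+b .$$
Hence $c_1(J)^2=\Gamma$.

Next consider the complex tangencies along $Y_\alpha$. On $M$ they are tangent to the pages. On the filling solid torus, where $|z_2|=1$, they are $\ker(-d\theta_2)$. Round the corner invariantly under the torus action. Along it they are the kernels of convex combinations of $-d\theta_2$ and $a\,d\theta_1-b\,d\theta_2$.

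All these forms are positive on $-\partial_{\theta_2}$. This vector also orients $K_\alpha$ as the boundary of the pages, since the pages lie outside $B$. So the complex tangencies have a positively transverse vector field that is positively tangent to the binding and positively transverse to the pages. Vector fields with the last two properties form a convex set, which contains a Reeb field of $\xi_\alpha$. The complex tangencies are therefore homotopic to $\xi_\alpha$. Exchanging $z_1$ and $z_2$ gives the same conclusion for $\xi_\beta$.

Glue the Stein fillings of $\xi_\alpha$ and $\xi_\beta$ to $W$. The result is a closed, simply connected, almost complex manifold $Z$ with $b^+=1$. It satisfies
$$c_1^2=2\chi+3\sigma=9-b^-.$$
If $q>0$, then $c_1^2=\Gamma$ and $b^-=m+n-2$. If $q<0$, then $c_1^2=\Gamma-\rho^2/n$ and $b^-=m$. This proves both formulas.

Finally, suppose $q>0$ and $\Gamma=0$. Then $c_1(Z)$ vanishes on $\Sigma$ and on both fillings, so it is zero. Thus $Z$ is spin with signature $-8$, contradicting Rokhlin's theorem. $\square$

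### 4.4 Only three types of surgery remain

**Lemma 4.6.** *If $q>0$, then $m+n\le10$. If $q<0$, then $m-n\le6$.*

**Proof.** If $\kappa=1$, then $M$ fibers and Proposition 4.5 applies. For $q>0$ it gives $m+n<11$. For $q<0$ it gives
$$m\le9+\frac{(n-2)^2}n=n+5+\frac4n<n+7 .$$

Suppose $\kappa>1$, and let $\psi$ be a nontrivial character of $H_1(W)=\mathbb Z/\kappa$. Its restrictions to both ends are nontrivial. The twisted homology of $Y_\alpha$ vanishes, and $W$ has a single 2-handle. So the twisted signature of $W$ has absolute value at most one. The sum of the Casson–Gordon invariants of the two ends is the difference between the twisted and ordinary signatures. It therefore has absolute value at most two.

If a character sends the meridian of $U$ to $e^{2\pi ij/\kappa}$, with $0<j<\kappa$, then the invariant of $L_p$ is
$$\frac{2p\,j(\kappa-j)}{\kappa^2}-\operatorname{sgn}p$$
up to an overall sign [CG, Lemma 3.1]. As $\psi$ varies, $j$ runs through $1,\dots,\kappa-1$ at each end. Averaging gives
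$$\left|\frac{\kappa+1}{3\kappa}(p+q)-\operatorname{sgn}p-\operatorname{sgn}q\right|\le2 .$$
For $q<0$ this gives $m-n<6$. For $q>0$ it gives $m+n<12$, and $m+n\ne11$ because $\kappa$ divides both $m$ and $n$. $\square$

**Proposition 4.7.** *We have $M(\alpha)=L_m$, and we may choose $\ell$ so that one of the following holds.*

- *(i) $\ell\in\{0,1,2\}$, $f=1$, $n=m-\ell^2$ and $M(\beta)=L_n$.*
- *(ii) $m=6$, $\ell=3$, $f=2$ and $M(\beta)=L_{-3}$.*
- *(iii) $m=5$, $\ell=0$, $f=1$ and $M(\beta)=L_{-5}$.*

**Proof.** Suppose $q<0$, so that $n\ge3$ and $m=nx^2+y^2$. If $x=0$, then $m=1$, and $n$-surgery on $K_\alpha\subset S^3$ gives $L_n$ with its orientation. By [KMOS, Theorem 1.1] the knot is trivial, contrary to hyperbolicity. So $x\geq1$, and $m-n\le6$ forces $x=1$ and $y\le2$. This is (i).

Suppose $q>0$. Up to symmetry, the primitive vectors in $\mathbb Z^3$ of square at most nine are
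$$(1,0,0),\ (1,1,0),\ (1,1,1),\ (2,1,0),\ (2,1,1),\ (2,2,1).$$
Orthogonal pairs with $m\ge n$ and $m+n\le10$ exist only for
$$(m,n)=(1,1),\ (2,1),\ (5,1),\ (2,2),\ (3,2),\ (6,2),\ (6,3),\ (5,5).$$
In each case, $mf-\ell^2=n$ determines $\ell$ modulo $m$ up to sign. The first six pairs have $L_{-n}=L_n$ and give (i). The last two give (ii) and (iii). $\square$

### 4.5 $M$ fibers, and $\chi(F)=-b$

For a knot $K$ as in Section 4.3, and each chain in (F1), put
$$C_{\mathfrak s}=\sum_i(-1)^iA_i,\qquad \epsilon_{\mathfrak s}=\sum_i(-1)^iA_i^2-C_{\mathfrak s}^2,\qquad \epsilon(K)=\sum_{\mathfrak s}\epsilon_{\mathfrak s}.$$
Let $g_i=A_{i-1}-A_i\ge1$. Induction on the length of the chain gives
$$\epsilon_{\mathfrak s}=2\sum_{\substack{i<j\\ i\text{ odd},\ j\text{ even}}}g_ig_j .$$
So $\epsilon_{\mathfrak s}$ is even and nonnegative. It is $0$ only for a single generator, and $2$ only for three generators with $g_1=g_2=1$.

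Vertical arrows lower $\mathrm{gr}_w$ by one, and horizontal arrows lower $\mathrm{gr}_z$ by one. Following the chain and using (F2), we get
$$2C_{\mathfrak s}=\mathrm{gr}_w(x_0)-\mathrm{gr}_z(x_{2r})=d(Y,\mathfrak s)-d(Y,\mathfrak s\pm[K]).$$
Here $d$ is the correction term, and the sign is a fixed convention. Thus the numbers $C_{\mathfrak s}$ depend only on the homology class of $K$.

**Lemma 4.8.** *Let $Y'$ be the result of the surgery on $K\subset L_m$, and let $\lambda$ be the Casson–Walker invariant. Then*
$$\lambda(Y')-\lambda(L_m)=\gamma_0+\gamma_1\epsilon(K),$$
*where $\gamma_0$ and $\gamma_1\ne0$ depend only on $(m,\ell,f)$. For $\ell=0$ and $f=1$, the right side is $\epsilon(K)/m$.*

**Proof.** Let $\Delta$ be the symmetric Alexander polynomial of the exterior, with $\Delta(1)=1$. Walker's surgery formula [Wa] expresses the left side as an affine function of $\Delta''(1)$, with nonzero slope. Its coefficients depend only on the linking matrix. For $+1$-surgery on a null-homologous knot, the function is $\Delta''(1)$ itself.

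By [RR, Proposition 2.1],
$$\sum_{\mathfrak s}\sum_i(-1)^it^{aA_i}=\kappa\,\Delta(t)\,\frac{t^{a/2}-t^{-a/2}}{t^{1/2}-t^{-1/2}} .$$
Differentiate twice at $t=1$. By symmetry, the left side gives $a^2\big(\epsilon(K)+\sum C_{\mathfrak s}^2\big)$. The right side gives $m\Delta''(1)+m(a^2-1)/12$. The first claim follows. If $\ell=0$, then $a=1$ and every $C_{\mathfrak s}$ is zero, which gives the second. $\square$

**Proposition 4.9.** *In case (i) we have $\ell=2$. In all three cases $M$ fibers, and $\chi(F)=-b$.*

**Proof.** For cases (i) and (ii) we construct a model knot $K_0\subset L_m$ with the same $\ell$, the same $f$ and the same surgered manifold.

For $\ell=0$ take an unknot in a ball, and for $\ell=1$ take a meridian of $U$. In both cases a minimal rational Seifert surface $F_0$ is a disc.

For $\ell\ge2$ we have $f=\ell-1$. Let $K_0$ be the parallel of $U$ with linking number $\ell$. Sliding $U$ over $K_0$ gives a Hopf link with framings $m-\ell-1$ and $\ell-1$. This describes $L_{m-4}$ in case (i) and $L_{-3}$ in case (ii), as required.

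The exterior of this $K_0$ is Seifert fibered over a disc, with cone points of orders $\ell$ and $m-\ell$. It also fibers over the circle. The fiber $F_0$ covers the base orbifold with degree $\ell(m-\ell)/\kappa$, so
$$\chi(F_0)=\frac{m-\ell(m-\ell)}\kappa=-\frac n\kappa=-b .$$
Note that $b<a$ here.

For every model, (F2) now gives $2A_{\max}<2$. A chain with three or more generators spans at least two units of grading, so $\epsilon(K_0)=0$. By Lemma 4.8, $\epsilon(K_\alpha)=0$ too. Both knots thus have one generator for each $\mathfrak s$, in grading $C_{\mathfrak s}$.

By (F2), their minimal rational Seifert surfaces have the same Euler characteristic. For $\ell\le1$ this gives a compressing disc for $\partial M$, which is impossible. For $\ell\ge2$, (F2) also shows that $M$ fibers, with $\chi(F)=-b$.

In case (iii) we have $a=b=1$ and $C_{\mathfrak s}=0$. Since $\lambda(L_{\pm5})=\mp\frac15$, Lemma 4.8 gives $\epsilon(K_\alpha)=2$. So one chain has gradings $1,0,-1$, and all other generators have grading zero. By (F2), $M$ fibers and $\chi(F)=-1$. $\square$

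### 4.6 $M$ is the figure-eight sister

**Lemma 4.10.** *Both $\xi_\alpha$ and $\xi_\beta$ are universally tight.*

**Proof.** Both are tight by Lemma 4.4. This settles $\xi_\alpha$, and also $\xi_\beta$ if $q>0$. If $q<0$, then $m=n+4$ and $\Gamma=a/b=m/n$. Proposition 4.5 gives
$$\rho^2=m+n(m-9)=(n-2)^2 .\qquad\square$$

**Proof of Theorem 3.** By Lemmas 4.1 and 4.2, only the hyperbolic case remains. There the monodromy is pseudo-Anosov. The boundary prongs of its stable foliation sweep out parallel closed curves on $\partial M$. Write their slope as $\delta=x\alpha+y\beta$, oriented so that $\phi(\delta)>0$.

There are at least $\phi(\delta)$ prongs on $\partial F$. By the Euler–Poincaré formula there are at most $-2\chi(F)$. Hence
$$xa+yb\le2b.\tag{1}$$

Lift the rational open book on $Y_\alpha$ to the universal cover $S^3$. Each meridian of the lifted binding maps to the base circle with degree $a$. These meridians generate the first homology of the link exterior. So the fibration factors through the $a$-fold cover of the circle, and we obtain an ordinary open book on $S^3$. It supports the lift of $\xi_\alpha$, which is tight.

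A pseudo-Anosov open book supporting a tight structure has positive fractional Dehn twist coefficient at every boundary component [HKM, Theorem 1.1 and Proposition 3.1]. Equivalently, the slope swept out by the prongs is finite and positive with respect to the meridian and the page framing.

The covering preserves the cyclic order of slopes. So $\delta$ is a positive slope for $K_\alpha$, as $\beta$ is. This says that $y>0$. The same argument in $Y_\beta$ shows that $x>0$.

Now (1) gives $a\le b$. This excludes cases (i) and (ii), where $m>n$.

In case (iii), $F$ is a once-punctured torus, and (1) gives $\delta=\alpha+\beta$. Since $\phi(\delta)=2$, the monodromy exchanges the two prongs, so its trace $\tau$ is negative. The torsion of $H_1(M)$ has order $|2-\tau|=5$, so $\tau=-3$. There is one such conjugacy class in $SL_2(\mathbb Z)$, that of
$$G=-\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
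Its mapping torus is the figure-eight sister. The two slopes are determined as well, since $\alpha+\beta=\delta$ and $\alpha-\beta=\pm\partial F$.

So there is at most one hyperbolic triple. The cover of Zeković's triple has fillings $L_5$ and $L_{-5}$ at distance one. This does not happen in Classes 2–4, and in Class 1 the distance would be divisible by five. Her triple therefore realizes the hyperbolic case. $\square$

The identification of this cover with the figure-eight sister was first made in [IJT].

## 5. Solutions

**Proof of Theorem 1.** If $O$ has a local summand, that summand is $T_m=T_n$, and $O_0$ has two unknotted closures. By Theorem 3, $O_0$ is rational. This is Class 2.

Otherwise $\tilde O$ is irreducible. If it is a solid torus, Lemma 2.1 gives Class 1. If it is any other Seifert fibered space, then $O=(x,y)$ by Lemmas 4.1 and 2.2. The calculation in Lemma 4.1 then gives Class 3 or 4.

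It remains to show that the figure-eight sister $M$ covers only one tangle. By the orbifold theorem, a covering involution is conjugate to an isometry. Two such isometries differ by an orientation-preserving isometry $\psi$ that acts trivially on $H_1(M)=\mathbb Z\oplus\mathbb Z/5$.

Up to isotopy, $\psi$ preserves the fibration and its direction. It is thus induced by a matrix in $SL_2(\mathbb Z)$ commuting with $G$, that is, by $\pm G^j$. Powers of $G$ induce maps isotopic to the identity, while $-I$ acts nontrivially on $\mathbb Z/5$. So $\psi$ is isotopic to the identity, and hence equals it. This is Class 5. $\square$

**Proof of Corollary 4.** We select the solutions of distance one. Classes 2–5 give $m=n$, $|m-n|=4$ and the sporadic pairs.

In Class 1 the distance is $|m-n+jmn|$. If either link is the unknot, distance one can be attained. If $jmn=0$, it requires $|m-n|=1$. Otherwise, with $|m|,|n|\ge2$, it requires $m,n$ coprime and $(|m|-1)(|n|-1)\le2$. Then $\{|m|,|n|\}=\{2,3\}$, which is covered because $T_2=T_{-2}$.

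Theorem 3 gives the same list for lens spaces. $\square$

**Proof of Theorem 2(a).** The tangle $R$ has no local summand, since every product would equal that summand. A local summand of $P$ or $O^k$ is $T_m$. After removing these, all closures are still torus links.

We have $P_0\ne R$, since otherwise the products would all be $T_m$ or all be unknots. Next, $N(O_0^k+P)$ determines whether $O^k$ has a local summand. So $O_0^k$ determines the product, and the $O_0^k$ are not all equal.

If $P_0$ and $R$ are rational, Theorem 1 gives the first alternative. Suppose one of them is not. Then every $O^k_0$ is rational, since no $L_n$ contains an incompressible torus. Theorem 1 now applies with $P_0$ or $R$ in the role of $O$. The non-rational one lies in Classes 3–5. By the proofs of Lemma 4.1 and Theorem 3, at most three rational tangles close it to a torus link. $\square$

**Proof of Theorem 2(b).** There are no local summands, and four products rule out the second alternative of (a). So $P$ and $R$ are rational. By Theorem 1, each $O^k$ is rational or is the Class 3 tangle with $c=3$. The latter requires the product $T_{\pm5}$ and distance one.

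*The distance is one.* Suppose not, and change frame so that $P=(\infty)$ and $R=(\frac rs)$ with $s\ge2$. Every $O^k$ is then an integral tangle $(j)$. Its product is $N((\frac us))$, where $u=r+js$. For this to be a torus link, $u$ must divide $s-1$ or $s+1$, so $|u|\le s+1$. At most three such $u$ are congruent to $r$ modulo $s$, unless $s=2$. In that case $u\in\{\pm1,\pm3\}$, and both $u=\pm1$ give the unknot. So there are at most three products, a contradiction.

In the frame $P=(\infty)$, $R=(0)$, the rational solutions are $O^k=(n)$ with $T_n=T_{n_k}$. Returning to the original frame gives the stated formula.

*The tangle $O_c$ is integral.* The summing disc of $O_f^k+O_c$ lifts to an annulus of slope $\infty$. This annulus is incompressible unless $O^k=(\infty)$. If it is boundary parallel, one of the summands is integral. A solid torus has no essential annulus, and in a trefoil exterior every essential annulus has the fiber slope.

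Suppose $O_c$ is not integral. At least two products differ from $T_{\pm5}$, so some $O^k$ is rational and not $(\infty)$. For this $k$ the tangle $O_f^k$ is integral, and hence $O_c=(\frac uv)$ with $v\ge2$. No $O^k$ is $(\infty)$, because the four-plat $D(O_c)$, of determinant $v$, is a summand of $D(O^k)$.

So each rational $O^k$ equals $(\frac uv+j)$, where $|(u+jv)q+vp|=1$. At most two values of $j$ satisfy this. Both $T_5$ and $T_{-5}$ must therefore come from non-rational tangles $O^k$. For these, $O_f^k$ is not integral, so both have fiber slope $\infty$.

But in Class 3 the product slope, unknot slope and fiber slope are $(0,1,\infty)$ for $T_5$, and $(0,-1,\infty)$ for $T_{-5}$. These have opposite cyclic orders, and changes of frame preserve cyclic order. With $P$ and $R$ fixed, the two fiber slopes must differ. This is a contradiction.

*Three products do not suffice.* Each conclusion can then fail.

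- Take $P=(\infty)$, $R=(-\frac14)$ and $O^k=(0),(1),(-1)$. The products are $T_1,T_3,T_5$, and the distance is four.
- Take $P=(0)$, $R=(-1)$, $O_c=(-\frac12)$ and $O_f^k=(1),(0),(\frac23)$. The products are again $T_1,T_3,T_5$, and $O_c$ is not integral.
- Take $P=(\infty)$, $R=(-\frac12,-\frac12)$ and $O^k=(0),(1),(2)$. The products are $T_4,T_0,T_{-4}$, and $R$ is not rational. $\square$

The first three classes of [BV2] correspond to the rational solutions in Theorem 2(b), with $P$ equal to $(\infty)$, integral, or neither. Their fourth class is our Class 3 with $c=3$.

## 6. Conclusion

We have found every rational tangle replacement between two $(2,n)$ torus links. For most pairs of different links, the outside tangle must be rational. This includes every step $T_n\to T_{n-1}$ of a stepwise unlinking pathway, with no assumption on the orientation of the sites. For a trefoil substrate $T_3$, a prime outside tangle is possible only when the product is $T_7$ or $T_{-6}$.

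The examples in Section 5 also show how much data is needed. The products $T_1,T_3,T_5$ alone do not force an integrase to act by a band surgery. Identifying any fourth torus product does.

### 6.1 Future Directions

Proposition 4.5 extends to other lens spaces, but these carry many tight structures that are not universally tight. Lemma 4.10 is therefore the main obstacle to treating other four-plats.

**Question 1:** *For which other families of four-plats do the two links force both contact structures to be universally tight?*

Class 5 is the only solution with a hyperbolic cover, and the only band that turns a chiral $T_n$ into its mirror image.

**Question 2:** *Does any recombinase convert $T_5$ into $T_{-5}$ in a single round?*
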